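\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nn}[thm]{}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the classification of finite simple amenable $\cZ$-stable $C^*$-algebras}
\author{Claude}
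\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given that unital separable simple amenable $\cZ$-stable $C^*$-algebras which have a trace and satisfy the UCT are determined by the Elliott invariant. This includes the isomorphism theorem of Gong, Lin and Niu. The proof uses no model algebras, tracial approximation, total $K$-theory, algebraic $K_1$, complemented partitions of unity, or $K_1$-injectivity theorem.
\end{abstract}

\tableofcontents

\vspace{0.3in}

We give a new proof of the following result of Gong, Lin and Niu (Theorem 29.8 of \cite{GLN-II}). Here $Q$ is the universal UHF-algebra.

\medskip
\noindent{\bf Theorem} (see Theorem \ref{main}).
{\it Suppose that $A$ and $B$ are unital, separable, simple, amenable and $\cZ$-stable, that they satisfy the UCT, and that $A\otimes Q$ and $B\otimes Q$ have generalized tracial rank at most one. Then $A$ and $B$ are isomorphic exactly when their Elliott invariants are.}
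\medskip

The rank hypothesis will serve only to supply a trace. Section 1 fixes notation and states the results that we quote. They are general facts which predate the classification theorem. Everything else is proved here.

\medskip
\noindent{\bf Earlier work.}
The plan is that of Schafhauser \cite{S1} and of Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}: classify maps up to tracially small errors, and then lift them by $KK$-theory. The closest work is Gardella's classification of group actions \cite{Gar}, which for the trivial group also gives the theorem. It already has the idea of comparing a $KK$-class with a map into a tracial completion. The last step of our proof is Schafhauser's rigidity theorem \cite{S2}, which we reprove. The argument is shorter than these at three points.

\begin{enumerate}
\item The tracial classification is quoted in \cite{CGSTW} and \cite{Gar} from \cite{CETW} and \cite{TC}, where it rests on complemented partitions of unity \cite{CETWW}. We deduce it from Connes' theorem by one convexity argument (Lemma \ref{avg}).
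\item Uniqueness of lifts comes in \cite{CGSTW} from a $\cZ$-stable $KK$-uniqueness theorem, and in \cite{Gar} from Szab\'o's theorem \cite{Sz}. Both rest on $K_1$-injectivity results. We use only a shift of direct summands (Lemma \ref{shift}).
\item In \cite{CGSTW}, maps are constructed by computing with total $K$-theory, algebraic $K_1$, and the operations that relate them. We use one Mayer--Vietoris sequence (Theorem \ref{exist}).
\end{enumerate}

\section{Notation and quoted results}

Homomorphisms preserve adjoints, traces are tracial states, and $\Ad u(x)=uxu^*$. We write $\Aff(T(B))$ for the real continuous affine functions on the trace space $T(B)$. As usual, $a\precsim b$ denotes Cuntz subequivalence and $d_\tau(a)=\lim_n\tau(a^{1/n})$.

\begin{df}\label{seq}
Denote by $\cF$ the class of unital separable simple amenable $\cZ$-stable $C^*$-algebras which have a trace. For $B\in\cF$, $\tau\in T(B)$ and $b\in B$, put
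\[
N_\tau=\pi_\tau(B)'',\qquad \|b\|_{2,\tau}=\tau(b^*b)^{1/2},\qquad \|b\|_2=\sup_{\tau\in T(B)}\|b\|_{2,\tau}.
\]
Let $B_\infty=\ell^\infty(B)/c_0(B)$, and let $J_B$ be the ideal given by the sequences with $\|b_n\|_2\to0$. Let $q:B_\infty\to B^\infty=B_\infty/J_B$ be the quotient map. We write $(x_n)$ for a bounded sequence representing an element $x$ of either algebra, and regard $B$ as the constant sequences in both. Unitaries of $B_\infty$ lift to sequences of unitaries. By a diagonal argument, approximately unitarily equivalent homomorphisms from a separable algebra into $B_\infty$ are unitarily equivalent.

The bounded $\|\cdot\|_2$-Cauchy sequences give a $C^*$-subalgebra $\cM_B\subset B^\infty$, the {\it tracial completion} of $B$ \cite{Oz}. The traces of $B$ and the norm $\|\cdot\|_2$ extend to $\cM_B$ by taking limits, and $\tau\mapsto\tau(x)$ is continuous and affine for $x\in\cM_B$. The unit ball of $B$ is $\|\cdot\|_2$-dense in that of $\cM_B$. So, on replacing its terms by nearby elements of $B$, a bounded sequence in $\cM_B$ also represents an element of $B^\infty$. If such a sequence is $\|\cdot\|_2$-Cauchy, that element lies in $\cM_B$ and is its limit. The class $\cF$ and all these constructions are compatible with passing to matrix algebras.

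A {\it reindexing} is a map $r:\N\to\N$ with $r(n)\ge n$. It defines endomorphisms $r^*:(x_n)\mapsto(x_{r(n)})$ of $B_\infty$ and $B^\infty$. They fix $B\subset B_\infty$ and $\cM_B\subset B^\infty$ pointwise.
\end{df}

\begin{nn}\label{KK}
We use the standard properties of $KK$-theory \cite{Bl}. The first variable $D$ is always separable and amenable. For arbitrary $E$, the group $KK(D,E)$ is the inductive limit of $KK(D,E_0)$ over the separable subalgebras $E_0\subset E$. Every extension gives a six-term exact sequence for $KK(D,\cdot)$ (Section 7 of \cite{Ka}, and \cite{Sk}). We write $x_i$ for the map on $K_i$ induced by a $KK$-class $x$.

Let $I$ be separable and stable. A {\it Cuntz pair} consists of homomorphisms $\alpha,\beta:D\to M(I)$ which agree modulo $I$. Every element of $KK(D,I)$ is the class $[\alpha,\beta]$ of such a pair. If $\alpha$ and $\beta$ take values in an algebra $E$ containing $I$ as an ideal, then $[\alpha,\beta]$ has image $[\alpha]-[\beta]$ in $KK(D,E)$. The class of an extension of $D$ by $I$ in ${\rm Ext}(D,I)=KK^1(D,I)$ is, up to sign, the boundary of $[\id_D]$. It is zero if and only if the sum of the extension with some split extension splits.

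If $D$ satisfies the UCT and $E$ is separable, there is an exact sequence
\[
0\to{\rm Ext}(K_*(D),K_{*+1}(E))\to KK(D,E)\to{\rm Hom}(K_*(D),K_*(E))\to0 .
\]
If $E$ also satisfies the UCT, a class which is bijective on $K_*$ is invertible \cite{RS}.
\end{nn}

\begin{nn}\label{quoted}
Besides textbook facts, we use the following six results.
\begin{enumerate}
\item[(Q1)] (Connes \cite{Co}.) If $\mu$ is a trace on a unital separable amenable $C^*$-algebra $D$, then $\pi_\mu(D)''$ is generated by an increasing sequence of finite dimensional unital subalgebras. In particular, it has a trace preserving unital embedding into the hyperfinite II$_1$ factor $\mathcal R$.

\item[(Q2)] (\cite{JS}; Theorem 2.2 of \cite{TW}; Theorem 2.1 and Corollary 4.6 of \cite{R2}, with \cite{Ha}.) The algebra $\cZ$ has a unique trace $\tau_\cZ$, which is Lebesgue measure on some unital copy of $C([0,1])$. Let $B\in\cF$. The map $b\mapsto b\otimes1$ from $B$ to $B\otimes\cZ$ is approximately unitarily equivalent to an isomorphism. If $a,b\in B_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$, then $a\precsim b$.

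\item[(Q3)] (Theorem 2.1 of \cite{HR}.) Let $H$ be a separable $C^*$-algebra. Suppose that whenever $a,e\in H_+$ satisfy $ea=a$, and $\ep>0$, there is $z\in H$ with $\|z^*z-a\|<\ep$ and $az=0$. Then $H$ is stable.

\item[(Q4)] (Theorem 6 of \cite{EK}.) Let $I$ be a stable essential ideal of a unital separable $C^*$-algebra $E$, with amenable quotient $p:E\to A$. Suppose that $\overline{cIc}$ is stable and full in $I$ for every $c\in E_+\setminus I$. Then, for every unital homomorphism $\rho:A\to M(I)$, there is a unitary $U:I\to I\oplus I$ of Hilbert $I$-modules such that $UyU^*-\big(y\oplus\rho(p(y))\big)\in M_2(I)$ for all $y\in E$.

\item[(Q5)] (Proposition 3.6 and Theorem 3.8 of \cite{DE}.) If $[\alpha,\beta]=0$ in $KK(D,I)$, then there are a homomorphism $\rho:D\to M(I)$ and unitaries $u_n\in1+M_2(I)$ such that $\Ad u_n\circ(\alpha\oplus\rho)\to\beta\oplus\rho$ pointwise in norm.

\item[(Q6)] (Proposition 2.3.5 of \cite{R1}.) Let $\phi:A\to B$ be a unital embedding of separable $C^*$-algebras. Suppose that there are unitaries $v_n\in B$ with $\|[v_n,\phi(a)]\|\to0$ and ${\rm dist}(v_n^*bv_n,\phi(A))\to0$ for all $a\in A$ and $b\in B$. Then $\phi$ is approximately unitarily equivalent to an isomorphism.
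\end{enumerate}
\end{nn}

The next lemma is the metric form of intertwining by reindexing (compare Theorem 4.3 of \cite{Gabe}).

\begin{lem}\label{cauchy}
Let a group $G$ act by isometries on a metric space $(X,d)$, and let $(x_n)$ be a sequence in $X$. Suppose that $\inf_{g\in G}d(gx_{r(n)},x_n)\to0$ for every reindexing $r$. Then there are $g_n\in G$ such that $(g_nx_n)$ is Cauchy.
\end{lem}

\begin{proof}
The hypothesis says that $(x_n)$ is Cauchy for the pseudometric $d'(x,y)=\inf_g d(gx,y)$. Choose $n_1<n_2<\cdots$ with $d'(x_n,x_{n_j})<2^{-j}$ for $n\ge n_j$. Put $g_n=1$ for $n\le n_1$. Given $g_{n_j}$, choose $g_n$ for $n_j<n\le n_{j+1}$ so that $d(g_nx_n,g_{n_j}x_{n_j})<2^{-j}$.
\end{proof}

\section{An averaging lemma}

In this section and the next, $B\in\cF$ is fixed.

\begin{lem}\label{lambda}
There are unital homomorphisms $\lambda_n:C([0,1],B)\to B$ such that, for each constant function $b\in B$ and each $F\in C([0,1],B)$,
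\[
\|\lambda_n(b)-b\|\to0\qquad\text{and}\qquad \sup_{\tau\in T(B)}\Big|\tau(\lambda_n(F))-\int_0^1\tau(F(s))\,ds\Big|\to0 .
\]
\end{lem}

\begin{proof}
By (Q2), there are isomorphisms $\lambda_n:B\otimes\cZ\to B$ with $\lambda_n(b\otimes1)\to b$. Since $\cZ$ has a unique trace, $\tau(\lambda_n(b\otimes z))=\tau(\lambda_n(b\otimes1))\tau_\cZ(z)$. Restrict $\lambda_n$ to $B\otimes C([0,1])$. The second limit holds for elementary tensors, and hence for all $F$.
\end{proof}

An {\it expression} over a unital $C^*$-algebra is a noncommutative polynomial, with coefficients in that algebra, in symbols $g(x_i)$, where $g\in C([-1,1])$ and $x_1,\dots,x_m$ are variables. The variables are always evaluated at self-adjoint contractions.

\begin{lem}\label{avg}
Let $P_1,\dots,P_l$ be expressions over $B$, and let $f_1,\dots,f_l\in\Aff(T(B))$. Suppose that for any $\tau_1,\dots,\tau_l\in T(B)$, with average $\sigma$, there is a tuple $x$ of self-adjoint contractions in $N_\sigma$ such that
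\[
\re\tau_j(P_j(x))<f_j(\tau_j),\qquad j=1,\dots,l.
\]
(Each $\tau_j$ extends normally to $N_\sigma$, as $\tau_j\le l\sigma$.) Then there is a tuple $y$ of self-adjoint contractions in $B$ such that
\[
\re\tau(P_j(y))<f_j(\tau)\qquad\text{for all }\tau\in T(B)\text{ and }j=1,\dots,l.
\]
\end{lem}

\begin{proof}
For a tuple $y$ of self-adjoint contractions in $B$, define $\Gamma(y)\in\Aff(T(B))^l$ by $\Gamma(y)_j(\tau)=\re\tau(P_j(y))-f_j(\tau)$. Let $S$ be the norm closure of the range of $\Gamma$.

We first show that $S$ is convex. Given $y$ and $y'$, put $F=\chi y+(1-\chi)y'$, where $\chi:[0,1]\to[0,1]$ is continuous, equal to $1$ on $[0,1/2]$, and equal to $0$ on $[1/2+\delta,1]$. By Lemma \ref{lambda}, $\|P_j(\lambda_n(F))-\lambda_n(P_j(F))\|\to0$, and so
\[
\Gamma(\lambda_n(F))\to\int_0^1\Gamma(F(s))\,ds .
\]
As $\delta\to0$, the integral tends to $(\Gamma(y)+\Gamma(y'))/2$. Thus the closed set $S$ is convex.

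Suppose that the conclusion fails. Then $S$ misses the open convex cone of $l$-tuples of strictly negative functions. The Hahn--Banach theorem gives a nonzero positive functional $\ell$ on $\Aff(T(B))^l$ with $\ell\ge0$ on $S$. The states of $\Aff(T(B))$ are point evaluations, so $\ell(g)=\sum_jt_jg_j(\tau_j)$ with $\tau_j\in T(B)$ and $t_j\ge0$ not all zero. By the hypothesis and Kaplansky's density theorem, there is a tuple $y$ in $B$ with $\Gamma(y)_j(\tau_j)<0$ for all $j$. Then $\ell(\Gamma(y))<0$, a contradiction.
\end{proof}

Let $(\tau_n)$ be a sequence in $T(B)$ and $\omega$ a free ultrafilter on $\N$. The tracial ultraproduct $N=\prod_\omega(N_{\tau_n},\tau_n)$ is a von Neumann algebra with a faithful normal trace $\tau_\omega$, and there is a canonical unital homomorphism $B^\infty\to N$. We call $N$ a {\it fibre} of $B^\infty$.

\begin{cor}\label{solve}
Let $R_1,R_2,\dots$ be expressions over $B^\infty$ in one variable. Suppose that for every fibre $N$ and every $k$ there is a self-adjoint contraction $h\in N$ with $\sum_{j\le k}\|R_j(h)\|_{2,\tau_\omega}^2<1/k$. Then there is a self-adjoint contraction $h\in B^\infty$ with $R_j(h)=0$ for all $j$.
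\end{cor}

\begin{proof}
Lift the coefficients of $R_j$ to bounded sequences. This gives expressions $R_{j,n}$ over $B$. Put $P_{k,n}=\sum_{j\le k}R_{j,n}^*R_{j,n}$, and fix $k$. For all large $n$ and every $\tau\in T(B)$, there is a self-adjoint contraction $h\in N_\tau$ with $\tau(P_{k,n}(h))<1/k$. Otherwise, take counterexamples $\tau_n$ for $n$ in an infinite set, and an ultrafilter containing that set; the hypothesis fails in the resulting fibre.

Lemma \ref{avg}, with $l=1$, now gives, for large $n$, a self-adjoint contraction $h_{k,n}\in B$ with $\tau(P_{k,n}(h_{k,n}))<1/k$ for all $\tau$. Take $h=(h_{k(n),n})_n$, where $k(n)\to\infty$ slowly enough.
\end{proof}

\begin{rem}
Hahn--Banach arguments on the trace space appear in \cite{Oz}. They are combined with central sequences in \cite{CETWW} and \cite{TC} to construct complemented partitions of unity. In Lemma \ref{avg} the same tools are applied directly to the relations that are to be solved.
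\end{rem}

\section{Maps into the tracial completion}

Let $D$ be a unital separable amenable $C^*$-algebra. Two homomorphisms $\alpha,\beta:D\to B^\infty$ {\it have the same traces} if
\[
\sup_{\tau\in T(B)}|\tau(\alpha(d)_n-\beta(d)_n)|\to0\qquad\text{for all }d\in D.
\]
The next two theorems are known (see \cite{CETW} and \cite{TC}). We derive them from Section 2.

\begin{thm}\label{truniq}
{\rm(1)} If unital homomorphisms $\alpha,\beta:D\to B^\infty$ have the same traces, then $\beta=\Ad e^{ih}\circ\alpha$ for some self-adjoint $h\in B^\infty$.

{\rm(2)} If a unitary $u\in B^\infty$ commutes with a separable set $S\subset B^\infty$, then $u=e^{ih}$ for some self-adjoint $h\in B^\infty$ which commutes with $S$. In particular, $K_1(B^\infty)=0$.
\end{thm}

\begin{proof}
(1) Let $N$ be a fibre, and regard $\alpha$ and $\beta$ as maps into $N$. Let $z$ be a central positive contraction in $N$, represented by positive contractions $x_n\in N_{\tau_n}$. The centre valued trace $z_n$ of $x_n$ lies in the closed convex hull of the unitary conjugates of $x_n$. Hence
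\[
\|x_n-z_n\|_{2,\tau_n}\le\sup_{v\in U(N_{\tau_n})}\|[v,x_n]\|_{2,\tau_n}\to0\qquad\text{along }\omega,
\]
and $(z_n)$ also represents $z$. Each $\tau_n(z_n\,\cdot\,)$ is a positive tracial functional on $B$ of norm at most one. It follows that $\tau_\omega(z\alpha(d))=\tau_\omega(z\beta(d))$ for all $d\in D$.

Put $\mu=\tau_\omega\circ\alpha$. Then $\alpha$ and $\beta$ extend to normal embeddings of $\pi_\mu(D)''$ into $N$ which agree after applying the centre valued trace. By comparison of projections, these are unitarily equivalent on each finite dimensional unital subalgebra. By (Q1), $\alpha$ and $\beta$ are approximately unitarily equivalent in $\|\cdot\|_{2,\tau_\omega}$. Every unitary of $N$ has the form $e^{i\pi h}$ with $h$ a self-adjoint contraction. So Corollary \ref{solve} applies to the expressions $e^{i\pi x}\alpha(d)-\beta(d)e^{i\pi x}$, with $d$ in a countable dense subset of $D$.

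(2) Apply Corollary \ref{solve} to $e^{i\pi x}-u$ and $xs-sx$, with $s$ in a countable dense subset of $S$. In each fibre, the Borel functional calculus of $u$ gives an exact solution. For the last assertion, apply this to each $M_k(B)$.
\end{proof}

\begin{thm}\label{trexist}
For every continuous affine map $\gamma:T(B)\to T(D)$, there is a unital homomorphism $\theta:D\to\cM_B$ with $\tau\circ\theta=\gamma(\tau)$ for all $\tau\in T(B)$.
\end{thm}

\begin{proof}
Let $\tau_1,\dots,\tau_l\in T(B)$ have average $\sigma$, and let $\ep>0$. We first find a unital homomorphism $\alpha:D\to N_\sigma$ with
\begin{equation}\label{local}
\|\tau_j\circ\alpha-\gamma(\tau_j)\|\le2\ep,\qquad j=1,\dots,l.
\end{equation}
Write $\tau_j=\sigma(z_j\,\cdot\,)$ with $z_j\in N_\sigma$ positive and central. Choose nonzero central projections $e_1,\dots,e_k$ with sum $1$, and scalars $c_{ji}\ge0$, such that $0\le z_j-\sum_ic_{ji}e_i\le\ep$. Put $\sigma_i=\sigma(e_i\,\cdot\,)/\sigma(e_i)$. Then $\tau_j$ is a convex combination of the $\sigma_i$ and one further normal trace, whose weight is at most $\ep$. Since $B$ has no finite dimensional representation, $e_iN_\sigma$ is of type II$_1$ and contains $\mathcal R$ unitally. By (Q1), there are unital homomorphisms $\alpha_i:D\to e_iN_\sigma$ with $\sigma_i\circ\alpha_i=\gamma(\sigma_i)$. As $\gamma$ is affine, $\alpha=\bigoplus_i\alpha_i$ satisfies \eqref{local}.

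Let $a=(a_1,a_2,\dots)$ be dense in the self-adjoint part of the unit ball of $D$, and enumerate the monomials $w$ in $x_1,x_2,\dots$. Apply Lemma \ref{avg} to the expressions $\zeta w$ and the functions $\tau\mapsto\re\gamma(\tau)(\zeta w(a))+1/n$, where $\zeta\in\{\pm1,\pm i\}$ and $w$ is among the first $n$ monomials. Its hypothesis holds by \eqref{local}, with $x_i=\alpha(a_i)$. We obtain tuples $y^{(n)}=(y_1^{(n)},y_2^{(n)},\dots)$ of self-adjoint contractions in $B$ such that
\begin{equation}\label{moments}
\sup_{\tau\in T(B)}|\tau(P(y^{(n)}))-\gamma(\tau)(P(a))|\to0
\end{equation}
for every polynomial $P$ with scalar coefficients.

Put $y_i=(y_i^{(n)})_n\in B^\infty$. Let $g$ be a continuous real function which vanishes on $[0,\|P(a)\|^2]$. Approximating $g^2$ by polynomials in \eqref{moments}, we get $\|g((P^*P)(y^{(n)}))\|_2\to0$, that is, $g(P(y)^*P(y))=0$. Thus $\|P(y)\|\le\|P(a)\|$, and $a_i\mapsto y_i$ extends to a unital homomorphism $\theta_0:D\to B^\infty$.

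By \eqref{moments}, $\theta_0$ and $r^*\circ\theta_0$ have the same traces for every reindexing $r$. By Theorem \ref{truniq}(1), they are conjugate by a sequence of unitaries of $B$. Apply Lemma \ref{cauchy} to $(y^{(n)})$, with $U(B)$ acting by conjugation and $d(y,y')=\sum_i2^{-i}\|y_i-y_i'\|_2$. It gives a sequence $v$ of unitaries such that $\theta=\Ad v\circ\theta_0$ takes values in $\cM_B$. By \eqref{moments}, $\tau\circ\theta=\gamma(\tau)$.
\end{proof}

\begin{thm}\label{KM}
The pairing with $T(B)$ is an isomorphism $K_0(\cM_B)\to\Aff(T(B))$, and $K_1(\cM_B)=0$.
\end{thm}

\begin{proof}
Theorem \ref{trexist}, with $D=\C^2$, shows that each $f\in\Aff(T(B))$ with $0\le f\le1$ comes from a projection. These functions generate the group, so the pairing is surjective.

For injectivity, after replacing $B$ by a matrix algebra, it suffices to show that projections $e,e'\in\cM_B$ with $\tau(e)=\tau(e')$ for all $\tau\in T(B)$ are equivalent. Theorem \ref{truniq}(1) gives a sequence $u=(u_n)$ of unitaries of $B$ with $ueu^*=e'$ in $B^\infty$. For a reindexing $r$, the unitary $r^*(u)^*u$ commutes with $e$. By Theorem \ref{truniq}(2), it equals $e^{ih}$ with $h$ self-adjoint and commuting with $e$. The elements $h_n'=eh_ne+(1-e)h_n(1-e)\in\cM_B$ also represent $h$, so
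\[
\|u_{r(n)}\exp(ih_n')-u_n\|_2\to0 .
\]
Apply Lemma \ref{cauchy} to the group of unitaries of $\cM_B$ which commute with $e$, acting by right multiplication. It gives such unitaries $w_n$ for which $(u_nw_n)$ is $\|\cdot\|_2$-Cauchy. The limit is a unitary of $\cM_B$ which conjugates $e$ to $e'$.

For $K_1$, it suffices to show that exponentials are norm dense in $U(\cM_B)$, since the same then holds for each $M_k(B)$. For $u\in U(\cM_B)$, put
\[
m(u)=\inf_f\ \sup_{\tau\in T(B)}\tau(f(u)),
\]
where $f:\T\to[0,1]$ runs over the continuous functions with $f(-1)=1$. For $\delta>0$, the set $\{m<\delta\}$ is norm open. We claim that it is dense.

Let $k_n\in B$ be the image under $\lambda_n$ of the function $s\mapsto s1_B$. For $x\in\cM_B$ and $g\in C([0,1])$,
\[
\|[x,g(k_n)]\|_2\to0\qquad\text{and}\qquad\sup_\tau\Big|\tau(xg(k_n))-\tau(x)\int_0^1g(s)\,ds\Big|\to0 .
\]
This holds for $x\in B$ by Lemma \ref{lambda}, and in general by $\|\cdot\|_2$-density. Let $0<\ep<1$. It follows, first for powers of the identity function and then for all $f\in C(\T)$, that
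\[
\tau(f(ue^{i\ep k_n}))\to\int_0^1\tau(f(e^{i\ep s}u))\,ds\qquad\text{uniformly in }\tau .
\]
For $f\ge0$, the limit is at most $\ep^{-1}\int_0^{2\pi}f(e^{it})\,dt$. This is less than $\delta$ if $f$ is a narrow bump at $-1$. Since $\|ue^{i\ep k_n}-u\|\le\ep$, the claim follows. By Baire's theorem, $\{m=0\}$ is dense.

Finally, let $m(u)=0$, and choose $f_n$ as above with $\sup_\tau\tau(f_n(u))\to0$. Choose continuous $g_n:\T\to[-\pi,\pi]$ equal to the principal argument on $\{f_n\le1/2\}$. Then
\[
|g_n-g_j|^2\le8\pi^2(f_n+f_j)\qquad\text{and}\qquad|e^{ig_n(z)}-z|^2\le8f_n(z).
\]
So $g_n(u)$ converges in $\|\cdot\|_2$ to a self-adjoint $h\in\cM_B$, and $e^{ih}=u$.
\end{proof}

\begin{rem}
The classification of projections in $\cM_B$ is due to \cite{TC}; see also \cite{ET}. The $K$-theory of an enlargement of $\cM_B$ is computed in Proposition 4.6 of \cite{Gar}. The device of spreading a spectral measure by an independent unitary appears in Lemma 25.1 of \cite{GLN-II}.
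\end{rem}

\section{Absorption and sections of extensions}

In this section, $A$ is a nonzero unital separable amenable $C^*$-algebra, and
\[
0\to I\to E\stackrel{p}{\to}A\to0
\]
is an extension with $E$ unital. A {\it section} is a homomorphism $s:A\to E$ with $p\circ s=\id_A$.

\begin{df}
The extension {\it has comparison} if $b\precsim c$ in $E$ for all $b\in I_+$ and $c\in E_+\setminus I$.
\end{df}

This is a version of the pure largeness of \cite{EK}; compare \cite{BG}. The next two lemmas adapt arguments from \cite{S1} and \cite{CGSTW}.

\begin{lem}\label{Etheta}
Let $A$ be simple, let $B\in\cF$, and let $\theta:A\to B^\infty$ be a unital homomorphism. Then $E(\theta)=q^{-1}(\theta(A))\subset B_\infty$, with $p=\theta^{-1}\circ q$, is an extension of $A$ by $J_B$ which has comparison.
\end{lem}

\begin{proof}
Represent $b\in(J_B)_+$ and $c\in E(\theta)_+\setminus J_B$ by positive sequences. Choose $\delta>0$ with $(p(c)-\delta)_+\ne0$. As $A$ is simple, $1=\sum_ia_i^*(p(c)-\delta)_+a_i$ for finitely many $a_i\in A$. Applying $\theta$, we find $\eta>0$ such that $d_\tau((c_n-\delta)_+)\ge\eta$ for all $\tau\in T(B)$ and all large $n$. On the other hand, for $\ep>0$ we have $d_\tau((b_n-\ep)_+)\le\|b_n\|_2/\ep\to0$. By (Q2), for large $n$ there are $y_n\in B$ with
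\[
\|y_n^*(c_n-\delta)_+y_n-(b_n-\ep)_+\|<1/n .
\]
Put $v_n=g(c_n)y_n$, where $g(t)=((t-\delta)_+/t)^{1/2}$. Then
\[
\delta\,v_n^*v_n\le v_n^*c_nv_n=y_n^*(c_n-\delta)_+y_n .
\]
So $(v_n)$ is bounded and represents an element $v\in J_B$ with $v^*cv=(b-\ep)_+$.
\end{proof}

\begin{lem}\label{large}
Suppose that $E$ is separable, that $I\ne0$, and that the extension has comparison. Then $H=\overline{cIc}$ is stable and full in $I$ for every $c\in E_+\setminus I$. In particular, $I$ is stable and essential.
\end{lem}

\begin{proof}
Note that $H=\overline{cEc}\cap I$. Each $b\in I_+$ is a limit of elements $v^*cv$. So $b^3$ is a limit of elements $bv^*c^{1/2}ec^{1/2}vb$ with $e\in I_+$. Since $c^{1/2}ec^{1/2}\in H$, this shows that $H$ is full in $I$.

Let $a,e\in H_+$ with $ea=a$. Then $c'=(1-e)c(1-e)$ lies in $\overline{cEc}$ but not in $I$, and $ac'=0$. Choose $v\in E$ with $v^*c'v$ close to $a^{1/2}$, and put $z=(c')^{1/2}va^{1/4}\in H$. Then $z^*z$ is close to $a$, and $az=0$. By (Q3), $H$ is stable.

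Taking $c=1$ shows that $I$ is stable. A nonzero positive $c$ with $cI=0$ would lie outside $I$ and give $H=0$. So $I$ is essential.
\end{proof}

\begin{nn}\label{Erho}
Keep the hypotheses of Lemma \ref{large}. Regard $I$ as a Hilbert $I$-module, so that $E\subset\cL(I)$ and $\cK(I)=I$. As $I$ is stable, $I\cong\ell^2(I)$. Thus $A$ has a unital representation on $I$. By Kasparov's stabilization theorem, $I\oplus X\cong I$ for each countably generated Hilbert $I$-module $X$.

For a representation $\rho:A\to\cL(X)$ on such a module, not necessarily unital, put
\[
j_\rho(y)=y\oplus\rho(p(y))\quad(y\in E),\qquad E_\rho=j_\rho(E)+\cK(I\oplus X).
\]
Then $E_\rho$ is an extension of $A$ by $\cK(I\oplus X)$, and we denote its quotient map by $p$ as well. The map $j_\rho:E\to E_\rho$ is the identity on the quotient, and embeds $I$ as a full corner of $\cK(I\oplus X)$. By the five lemma, $(j_\rho)_*:KK(A,E)\to KK(A,E_\rho)$ is bijective.
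\end{nn}

As in Voiculescu's theorem, the next lemma concerns the whole algebra $E$ and not one section. So the same unitaries serve for all sections at once.

\begin{lem}\label{shift}
In the situation of {\rm\ref{Erho}}, let $\rho$ be unital. There is a norm continuous path of unitaries $W_t:I\to I\oplus X$, $t\in[1,\infty)$, such that each $\Ad W_t$ is an isomorphism of $E$ onto $E_\rho$ which commutes with $p$, and
\[
\lim_{t\to\infty}\|W_tyW_t^*-j_\rho(y)\|=0\qquad\text{for all }y\in E.
\]
\end{lem}

\begin{proof}
Let $\pi$ be a unital representation of $A$ on $I$. Put $\rho'=\pi\oplus\rho\oplus\rho\oplus\cdots$, acting on $Y=I\oplus X\oplus X\oplus\cdots\cong I$. By Lemma \ref{large} and (Q4), there is a unitary $U:I\to I\oplus Y$ such that $UyU^*-j_{\rho'}(y)$ is compact for all $y\in E$.

Let $S_n:I\oplus Y\to(I\oplus Y)\oplus X$ be the unitary which moves the $n$-th copy of $X$ to the new summand, and moves each later copy back by one place. Then $S_{n+1}$ is $S_n$ preceded by the flip of the $n$-th and $(n+1)$-st copies. Joining this flip to the identity in $U(M_2(\C))$ gives a norm continuous path $S_t$. We have
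\[
S_tj_{\rho'}(y)S_t^*=j_{\rho'}(y)\oplus\rho(p(y))\qquad\text{for all }y\in E\text{ and }t\ge1.
\]
Also, $S_tkS_t^*\to k\oplus0$ for compact $k$, because $S_t$ fixes the summands before the $n$-th copy of $X$ when $t\ge n$.

Put $W_t=(U^*\oplus1)S_tU$. Writing $UyU^*=j_{\rho'}(y)+k$, we see that $W_tyW_t^*-j_\rho(y)$ is compact and tends to zero. Since $W_tIW_t^*=\cK(I\oplus X)$, the lemma follows.
\end{proof}

The following is a form of the classification of lifts in \cite{S1} and in Theorem 7.10 of \cite{CGSTW}.

\begin{thm}\label{sections}
Suppose that the extension has comparison. (The algebra $E$ need not be separable.)

{\rm(1)} If $x\in KK(A,E)$ satisfies $p_*(x)=[\id_A]$ and $x_0([1_A])=[1_E]$, then $x$ is the class of a unital section.

{\rm(2)} Unital sections with the same class in $KK(A,E)$ are approximately unitarily equivalent.
\end{thm}

\begin{proof}
We first reduce to separable $E$. Let $E_1$ be any separable unital subalgebra which maps onto $A$. Given $E_n$, choose countable dense sets $\mathcal C_n\subset(E_n)_+$ and $\mathcal B_n\subset(E_n\cap I)_+$, containing those chosen before. Enlarge $E_n$ to a separable $E_{n+1}$ in which $b\precsim(c-\ep)_+$ for all $b\in\mathcal B_n$, all $c\in\mathcal C_n$, and all rational $\ep\in(0,\|p(c)\|)$. Let $E'$ be the closure of $\bigcup_nE_n$. Then $\bigcup_n\mathcal B_n$ is dense in $(E'\cap I)_+$. If $c\in E'_+\setminus I$, choose a positive rational $\ep<\|p(c)\|/2$ and $c'\in\bigcup_n\mathcal C_n$ with $\|c-c'\|<\ep$. Then $\ep<\|p(c')\|$ and $(c'-\ep)_+\precsim c$. So $E'$ has comparison. The groups $KK(A,E)$ and $K_0(E)$ are inductive limits over such subalgebras, so we may assume that $E$ is separable. We may also assume that $I\ne0$.

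\smallskip
(2) Let $s,s'$ be the two sections. The extension splits, so $KK(A,I)\to KK(A,E)$ is injective. Hence $[s,s']=0$. By (Q5), there are a representation $\rho$ on $I$ and unitaries $u_n\in1+\cK(I\oplus I)$ with
\begin{equation}\label{stab}
\Ad u_n\circ j_\rho\circ s\to j_\rho\circ s' .
\end{equation}
The $u_n$ asymptotically commute with $1\oplus\rho(1)$. Compress them by this projection, and take the unitary parts of their polar decompositions. In this way we may assume that $\rho$ is a unital representation on a module $X$, and that $u_n\in1+\cK(I\oplus X)$. Let $W_t$ be as in Lemma \ref{shift}. Then $v_n=W_n^*u_nW_n$ lies in $1+I$. By \eqref{stab},
\[
\|v_ns(a)v_n^*-s'(a)\|=\|u_nW_ns(a)W_n^*u_n^*-W_ns'(a)W_n^*\|\to0\qquad\text{for all }a\in A.
\]

\smallskip
(1) Since $[\id_A]=p_*(x)$, its boundary is zero. By \ref{KK}, there is a representation $\rho$ on $X=I$ such that $E_\rho$ has a section $s$. We correct first the class of $s$, and then its value at $1$.

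The element $(j_\rho)_*(x)-[s]$ lies in the kernel of $p_*$. So it is the image of some $[\rho_+,\rho_-]\in KK(A,I)$. Now $s\oplus\rho_+$ and $s\oplus\rho_-$ are sections of $E_{\rho\oplus\rho_-}$, and their classes differ by the image of $[\rho_+,\rho_-]$. Replacing $\rho$ by $\rho\oplus\rho_-$ and $s$ by $s\oplus\rho_+$, we obtain
\begin{equation}\label{class}
[s]=(j_\rho)_*(x)\quad\text{in }KK(A,E_\rho).
\end{equation}

Put $e=j_\rho(1)$. By \eqref{class}, $[s(1)]=[e]$ in $K_0(E_\rho)$. The projections $s(1)$ and $e$ differ by a compact operator, and so define a Cuntz pair with domain $\C$. Its class is zero, because $K_0(\cK(I\oplus X))\to K_0(E_\rho)$ is injective for a split extension. Projections at distance less than one whose difference is compact are conjugate by a unitary in $1+\cK$. So (Q5) gives a projection $f\in\cL(I)$ and a unitary $u\in1+\cK(I\oplus X\oplus I)$ with
\[
u(s(1)\oplus f)u^*=e\oplus f .
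\]
Since $fI\oplus I\cong I$, there is a representation $\rho'$ of $A$ on $I\oplus I$ with $\rho'(1)=f\oplus1$. Replace $\rho$ by $\rho\oplus\rho'$, and $s$ by $\Ad(u\oplus1)\circ(s\oplus\rho')$. Then \eqref{class} still holds, and now $s(1)=j_\rho(1)$.

Let $\rho_1$ be the unital representation obtained by restricting $\rho$ to the range of $\rho(1)$. Then $s$ is a unital section of the corner $j_\rho(1)E_\rho j_\rho(1)=E_{\rho_1}$. The inclusion $E_{\rho_1}\subset E_\rho$ is bijective on $KK(A,\cdot)$, since $j_{\rho_1}$ and $j_\rho$ are. Hence $[s]=(j_{\rho_1})_*(x)$ in $KK(A,E_{\rho_1})$. By Lemma \ref{shift}, $j_{\rho_1}$ is homotopic to the isomorphism $\Ad W_1:E\to E_{\rho_1}$. So $\Ad W_1^*\circ s$ is a unital section of $E$ with class $x$.
\end{proof}

\section{An existence theorem}

A map into $B_\infty$ is conjugate to a map into $B$ if it is unitarily equivalent to all its reindexings. We arrange this by choosing a $KK$-class that comes from an algebra on which reindexing acts trivially.

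\begin{thm}\label{exist}
Let $A,B\in\cF$, and suppose that $A$ satisfies the UCT. Let $\kappa\in KK(A,B)$, and let $\gamma:T(B)\to T(A)$ be continuous and affine. Suppose that
\[
\kappa_0([1_A])=[1_B]\qquad\text{and}\qquad\tau(\kappa_0(g))=\gamma(\tau)(g)\quad\text{for all }g\in K_0(A),\ \tau\in T(B).
\]
Then there is a unital homomorphism $\phi:A\to B$ such that $\phi_{*i}=\kappa_i$ for $i=0,1$, and $\tau\circ\phi=\gamma(\tau)$ for all $\tau\in T(B)$.
\end{thm}

\begin{proof}
Let $\theta:A\to\cM_B$ be given by Theorem \ref{trexist}. By Theorem \ref{KM}, there is a separable subalgebra $\cM_0\subset\cM_B$, containing $B$ and $\theta(A)$, such that $K_1(\cM_0)=0$, the group $K_0(\cM_0)$ is divisible, and its pairing with $T(B)$ is injective. Indeed, take the closure of an increasing sequence of separable subalgebras. Choose each one large enough to kill the kernel of the map from the $K$-theory of the previous one to $K_*(\cM_B)$, and to make the previous $K_0$-classes divisible by all positive integers. This is possible because these groups are countable and $K$-theory is continuous.

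Let $\iota:B\to\cM_0$ be the inclusion. The classes $[\theta]$ and $\iota_*(\kappa)$ agree on $K_*(A)$, by the hypothesis on $\kappa_0$. The Ext term in the UCT for $KK(A,\cM_0)$ vanishes. Hence
\begin{equation}\label{compat}
[\theta]=\iota_*(\kappa)\quad\text{in }KK(A,\cM_0).
\end{equation}

Consider the algebras
\begin{align*}
P&=\{(a,f,b)\in A\oplus C([0,1],\cM_0)\oplus B:\ f(0)=\theta(a),\ f(1)=b\},\\
P_\infty&=\{(a,f,b)\in A\oplus C([0,1],B^\infty)\oplus B_\infty:\ f(0)=\theta(a),\ f(1)=q(b)\}.
\end{align*}
The extension $0\to S\cM_0\to P\to A\oplus B\to0$ is the pullback of
\[
0\to S\cM_0\to C([0,1],\cM_0)\to\cM_0\oplus\cM_0\to0 .
\]
By \eqref{compat}, the element $([\id_A],\kappa)$ of $KK(A,A\oplus B)$ maps to $([\theta],[\theta])$, which lifts to the constant paths. So the boundary of $([\id_A],\kappa)$ is zero, and it lifts to some $z\in KK(A,P)$. We use $P\subset P_\infty$ to regard $z$ as an element of $KK(A,P_\infty)$.

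Put $E=E(\theta)$, and define $\Lambda:E\to P_\infty$ by $\Lambda(y)=(p(y),q(y),y)$, where $q(y)$ is a constant path. Both algebras are extensions of $A$, and $\Lambda$ is the identity on $A$. The kernel of $P_\infty\to A$ contains $\Lambda(J_B)$ as an ideal, with contractible quotient $C_0((0,1],B^\infty)$. By the five lemma, $\Lambda_*:KK(A,E)\to KK(A,P_\infty)$ is bijective. Put $x=\Lambda_*^{-1}(z)$. Then $p_*(x)=[\id_A]$, and $x$ and $\kappa$ have the same image in $KK(A,B_\infty)$.

Let $r$ be a reindexing. Since $r^*$ fixes $\theta(A)$, it preserves $E$ and satisfies $p\circ r^*=p$. It acts on $P_\infty$ through the last two coordinates. This action commutes with $\Lambda$ and fixes $P$ pointwise. Therefore
\begin{equation}\label{inv}
(r^*)_*(x)=x .
\end{equation}

The element $x_0([1_A])-[1_E]$ vanishes in $K_0(A)$, and so comes from $K_0(J_B)$. It also vanishes in $K_0(B_\infty)$. The map $K_0(J_B)\to K_0(B_\infty)$ is injective, since $K_1(B^\infty)=0$. Hence $x_0([1_A])=[1_E]$.

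By Lemma \ref{Etheta} and Theorem \ref{sections}(1), there is a unital section $s:A\to E$ with class $x$. By \eqref{inv} and Theorem \ref{sections}(2), $s$ is unitarily equivalent in $B_\infty$ to $r^*\circ s$ for every $r$. Let $(a_i)$ be dense in the unit ball of $A$, and lift each $s(a_i)$ to a sequence $(y_i^{(n)})_n$ of contractions. Apply Lemma \ref{cauchy} to the tuples $y^{(n)}$, with $U(B)$ acting by conjugation and $d(y,y')=\sum_i2^{-i}\|y_i-y_i'\|$. It gives a unitary $v\in B_\infty$ such that $\phi=\Ad v\circ s$ takes values in $B$.

For $a\in A$ and $\tau\in T(B)$, we have $\tau(\phi(a))=\lim_n\tau(s(a)_n)=\tau(\theta(a))=\gamma(\tau)(a)$. The maps $\phi_{*i}$ and $\kappa_i$ agree after composition with $K_i(B)\to K_i(B_\infty)$. This map is injective, since an equivalence of projections or a homotopy of unitaries over $B_\infty$ gives one over $B$ at all large indices. So $\phi_{*i}=\kappa_i$.
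\end{proof}

\begin{rem}
An equation like \eqref{compat} is the ``tracial compatibility'' of \cite{Gar}, where a lift is also compared with its reindexings. Here the class $z$ records a reason why \eqref{compat} holds, and this makes \eqref{inv} immediate.
\end{rem}

\section{The isomorphism theorem}

The next result is due to Schafhauser (Theorem A of \cite{S2}), and the first half of the proof follows his.

\begin{thm}\label{rigid}
Let $A,B\in\cF$, and let $\phi:A\to B$ be a unital homomorphism. Suppose that $[\phi]\in KK(A,B)$ is invertible, and that the map $\gamma:T(B)\to T(A)$, $\gamma(\tau)=\tau\circ\phi$, is bijective. Then $\phi$ is approximately unitarily equivalent to an isomorphism.
\end{thm}

\begin{proof}
Note that $\phi^*:KK(B,E)\to KK(A,E)$ is bijective for every $E$.

We first construct a left inverse of $\phi$ with values in $A_\infty$. Theorem \ref{trexist} gives $\theta:B\to\cM_A\subset A^\infty$ with $\tau\circ\theta=\gamma^{-1}(\tau)$ for $\tau\in T(A)$. Then $\theta\circ\phi$ has the same traces as the inclusion $A\subset A^\infty$. By Theorem \ref{truniq}(1), after conjugating $\theta$ in $A^\infty$, we may assume that $\theta\circ\phi$ is this inclusion.

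Put $E=E(\theta)$ and $E'=E(\theta\circ\phi)$. These are extensions of $B$ and of $A$ by $J_A$. The inclusion $i:E'\to E$ is the identity on $J_A$ and induces $\phi$ on the quotients. So it is bijective on $KK(A,\cdot)$. The constant sequences give a unital section $\iota:A\to E'$. Define $x\in KK(B,E)$ by $\phi^*(x)=[i\circ\iota]$. Then $\phi^*(p_*(x))=[\phi]$, so $p_*(x)=[\id_B]$. Also $x_0([1_B])=[1_E]$.

By Theorem \ref{sections}(1), there is a unital section $\psi:B\to E$ with class $x$. Then $\psi\circ\phi$ and $\iota$ are unital sections of $E'$ with the same class. By Theorem \ref{sections}(2), after conjugating $\psi$ in $A_\infty$, we have $\psi\circ\phi=\iota$. Conjugation does not affect traces, so
\begin{equation}\label{psitr}
\sup_{\tau\in T(A)}|\tau(\psi(b)_n)-\gamma^{-1}(\tau)(b)|\to0\qquad\text{for all }b\in B.
\end{equation}

Let $\phi_\infty:A_\infty\to B_\infty$ be induced by $\phi$, and put $\Phi=\phi_\infty\circ\psi:B\to B_\infty$. Then $\Phi$ fixes $\phi(A)$ pointwise. By \eqref{psitr}, $q\circ\Phi$ has the same traces as the inclusion $B\subset B^\infty$. So there is a unitary $u\in B^\infty$ with $q(\Phi(b))=ubu^*$ for all $b\in B$, and $u$ commutes with $\phi(A)$. By Theorem \ref{truniq}(2), there is a self-adjoint $h\in B_\infty$ such that $u=e^{iq(h)}$ and $q(h)$ commutes with $\phi(A)$.

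Now $\Phi$ and $\Psi=\Ad e^{ih}|_B$ are unital sections of $E(q\circ\Phi)$. The maps $\Ad e^{ith}\circ\phi$, $t\in[0,1]$, take values in this algebra and join $\Phi\circ\phi$ to $\Psi\circ\phi$. Hence $\phi^*[\Phi]=\phi^*[\Psi]$, and so $[\Phi]=[\Psi]$. By Theorem \ref{sections}(2), $\Phi$ and $\Psi$ are unitarily equivalent in $B_\infty$. Thus there is a unitary $v\in B_\infty$ with
\[
v^*bv=\Phi(b)\in\phi_\infty(A_\infty)\qquad\text{for all }b\in B.
\]
It commutes with $\phi(A)$, because $\Phi$ fixes $\phi(A)$. Lift $v$ to a sequence of unitaries and apply (Q6).
\end{proof}

\begin{thm}\label{general}
Let $A,B\in\cF$ satisfy the UCT. Then every isomorphism ${\rm Ell}(A)\to{\rm Ell}(B)$ is induced by an isomorphism $A\to B$.
\end{thm}

\begin{proof}
An isomorphism of the invariants provides isomorphisms $\kappa_i:K_i(A)\to K_i(B)$ with $\kappa_0([1_A])=[1_B]$, and an affine homeomorphism $\gamma:T(B)\to T(A)$ compatible with $\kappa_0$. By the UCT, $(\kappa_0,\kappa_1)$ comes from some $\kappa\in KK(A,B)$. Theorem \ref{exist} gives a unital homomorphism $\phi:A\to B$ which induces $\kappa_0$, $\kappa_1$ and $\gamma$. By the UCT again, $[\phi]$ is invertible. Theorem \ref{rigid} gives an isomorphism approximately unitarily equivalent to $\phi$, and this induces the same maps on $K$-theory and traces.
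\end{proof}

\begin{thm}\label{main}
Suppose that $A$ and $B$ are unital, separable, simple, amenable and $\cZ$-stable, that they satisfy the UCT, and that $gTR(A\otimes Q)\le1$ and $gTR(B\otimes Q)\le1$. Then $A\cong B$ exactly when ${\rm Ell}(A)\cong{\rm Ell}(B)$.
\end{thm}

\begin{proof}
Isomorphic algebras have isomorphic invariants. For the converse, by Theorem \ref{general}, we only need traces on $A$ and $B$.

Let $\mathcal G$ be a finite set of contractions in $A\otimes Q$, and let $\ep>0$. The definition of generalized tracial rank (Section 9 of \cite{GLN-I}) provides a nonzero projection $e$ and a subhomogeneous subalgebra $C$ with unit $e$ such that $\|[e,x]\|<\ep$ and ${\rm dist}(exe,C)<\ep$ for $x\in\mathcal G$. A finite dimensional representation gives a trace on $C$. Extend it to a state $\mu$ on $e(A\otimes Q)e$. The state $\nu(x)=\mu(exe)$ on $A\otimes Q$ satisfies $|\nu(xy-yx)|=O(\ep)$ for $x,y\in\mathcal G$. A weak* cluster point of these states is a trace on $A\otimes Q$, and it restricts to a trace on $A$. The same applies to $B$.
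\end{proof}

\begin{rem}
Theorem \ref{general} has no tracial rank hypothesis. It is the whole stably finite case of the unital classification theorem (Theorem A of \cite{CGSTW}, where its history is described). The UCT was used only for \eqref{compat} and in the proof of Theorem \ref{general}. Unlike \cite{CGSTW}, we do not classify all embeddings by a computable invariant; the isomorphism theorem does not require it.
\end{rem}

\end{document}
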